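\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\partial}

\begin{document}

\title[Vertex-stabilisers in graphs of large girth]{On the order of vertex-stabilisers in vertex-transitive graphs of large girth}
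\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d$, order $n$ and girth $g$. We prove that $|G_v|\le n^{c/\log\log g}$ once $g$ is large in terms of $d$, where $c$ depends only on $d$. No assumption is made on $G$ or on its local action. Thus vertex-stabilisers of exponential order, or even of order $n^\varepsilon$, occur only in graphs of bounded girth.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are simple and connected, and they are finite except for the trees that we use as covers. Logarithms are to base $2$. We call $\Gamma$ \emph{$G$-vertex-transitive} when $G\le\Aut(\Gamma)$ has one orbit on vertices. The permutation group induced by the stabiliser $G_v$ on the neighbours of $v$ is the \emph{local group}, the kernel of this action is written $G_v^{[1]}$, and $(\Gamma,G)$ is \emph{locally-$L$} when the local group is $L$.

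By a theorem of Tutte~\cite{Tutte}, $|G_v|\le 48$ if $\Gamma$ is cubic and $G$ is arc-transitive. In valency $4$ there is no such bound: in the graphs of Praeger and Xu~\cite{PX}, the order of $G_v$ can be exponential in the number $n$ of vertices. Poto\v{c}nik, Spiga and Verret~\cite{PSV} therefore proposed to bound $|G_v|$ as a function of $n$. One motivation is that a slowly growing bound makes it possible to list all small examples. They sorted transitive local groups into five \emph{graph-types} (constant, subpolynomial, polynomial, subexponential and exponential) and showed that the last of these is common. Later work has confirmed this~\cite{HPV,MV}: more than $99\%$ of the transitive groups of degree at most $47$ are now known to have exponential type.

For most local groups, then, a useful upper bound must exclude some graphs. A model result is the theorem of~\cite{PSV4}: in an arc-transitive graph of valency $4$ that is not a Praeger--Xu graph, $|G_v|$ is either bounded or sublinear in $n$. This was extended to the local groups $C_p\times C_p$ and $C_p\wr C_2$ in~\cite{SV}. For cubic vertex-transitive graphs it was recently sharpened by Barbieri, Sabatini and Spiga~\cite{BSS}, who proved that, apart from small graphs and split Praeger--Xu graphs, some two vertices have trivial pointwise stabiliser. These proofs rest on detailed information about $G_v$ that is not available for general local groups, and~\cite{BSS} points to the lack of a description of the exceptional graphs in valency $5$ or more as a major obstacle.

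Our main result is a sublinear bound for every valency and every local group, transitive or not. The only graphs that have to be excluded are those with a short cycle.

\begin{theorem}\label{thm:main}
For every $d\ge 3$ there are constants $c$ and $g_0$ with the following property. If $\Gamma$ is a $G$-vertex-transitive graph of valency $d$, order $n$ and girth $g\ge g_0$, then
\[
|G_v|\le n^{c/\log\log g}.
\]
\end{theorem}

So, for each $\varepsilon>0$, the $d$-valent vertex-transitive graphs with $|G_v|\ge n^\varepsilon$ have bounded girth. In the language of~\cite{PSV}, every local group has at most polynomial growth on graphs of girth at least $g_0$, and at most subpolynomial growth on any family whose girth tends to infinity. By~\cite{AGV}, a sequence of $d$-valent Ramanujan graphs of growing order $n$ has only $o(n)$ cycles of each fixed length. For vertex-transitive graphs this forces the girth to tend to infinity, and we obtain the following.

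\begin{corollary}
Fix $d\ge 3$. Vertex-transitive Ramanujan graphs of valency $d$ and order $n$ have $n^{1+o(1)}$ automorphisms.
\end{corollary}

Large girth does not bound $|G_v|$, and polynomial growth survives any fixed lower bound on the girth. Here $\D_4$ is the dihedral group of degree $4$.

\begin{theorem}\label{thm:examples}
For every $g$ there are $\alpha>0$ and infinitely many locally-$\D_4$ pairs $(\Gamma,G)$ such that $\Gamma$ has girth greater than $g$ and $|G_v|\ge n^\alpha$, where $n$ is the order of $\Gamma$.
\end{theorem}

It follows that the bound $n^{o(1)}$ for families of girth tending to infinity cannot be replaced by $n^{\delta(n)}$ for any particular function $\delta$ tending to $0$.

Theorem~\ref{thm:main} depends on a structural result in which girth plays no part. We do not know whether the exponent of $G_v$ is bounded in terms of $d$ (see~\cite{PTV} for related results), but we show that this is so up to a small index.

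\begin{theorem}\label{thm:bulk}
For every $d\ge 3$ there is a constant $c_1$ with the following property. Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d$ and let $E\ge d$. Let $R$ be the largest normal subgroup of $G$ whose non-abelian composition factors all have order at most $E$. Then $G_v$ has a normal subgroup $X\le R_v$ of exponent at most $(d!\,E)^{2d}$ such that
\[
|G_v:X|\le |G|^{c_1/\log\log E}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:bulk}, and hence of Theorem~\ref{thm:main}, uses the classification of finite simple groups. For soluble groups the argument is elementary and gives more.

\begin{theorem}\label{thm:soluble}
Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d\ge3$ and order $n$, with $G$ soluble, and let $k\ge1$ be an integer. If the girth of $\Gamma$ exceeds $2\bigl(32\,d\,(d!)^{2d}\bigr)^k$, then $|G_v|\le n^{1/k}$, and $G_{uv}=1$ for some vertex $u$.
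\end{theorem}

The paper is organised as follows. In Section~\ref{sec:girth}, we follow the girth of the quotients of $\Gamma$ along a chief series of $G$. Each time the girth falls by a large constant factor, a subgroup of $G_v$ of bounded exponent has a regular orbit on the corresponding section of $G$. Since the girth falls many times, such a subgroup is small. Sections~\ref{sec:soluble} and~\ref{sec:simple} control the parts of $G_v$ that come from small and from large composition factors of $G$, respectively. Theorems~\ref{thm:bulk} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

We have not been able to extend the conclusions of Theorem~\ref{thm:soluble} to all groups.

\begin{question}
Can $\log\log g$ be replaced by $\log g$ in Theorem~\ref{thm:main}? If the girth is large in terms of the valency, is there always a vertex $u$ with $G_{uv}=1$?
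\end{question}

\section{Normal quotients and regular orbits}\label{sec:girth}

In this section, we bound the subgroups of $G_v$ that have small exponent. Throughout, $\Gamma$ is a $G$-vertex-transitive graph of valency $d\ge 3$, order $n$ and girth $g$.

A \emph{$k$-arc} is a walk $(u_0,\ldots,u_k)$ with $u_{i-1}\ne u_{i+1}$ for $0<i<k$. If $k\ge1$ and $u_0=u_k$, then $g\le k$. We use two standard consequences of connectedness. First, every simple section of $G_v$ is a section of $\Sym_d$; in particular, the primes dividing $|G_v|$ are at most $d$. Second, if $N$ is normal in $G$ and $N_v\neq1$, then $N_v$ moves a neighbour of $v$.

For a normal subgroup $N$ of $G$, the \emph{normal quotient} $\Gamma/N$ (see~\cite{Praeger}) has the $N$-orbits as vertices, two distinct orbits being adjacent when some edge of $\Gamma$ joins them.

\begin{definition}
Let $\gamma(N)$ be the least $k\ge 1$ for which some $k$-arc of $\Gamma$ begins and ends in the same $N$-orbit.
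\end{definition}

Thus $\gamma(1)=g$, $\gamma(G)=1$, and $\gamma(N)\le\gamma(M)$ whenever $M\le N$. If $N_v\ne1$, then $\gamma(N)\le2$. Suppose that $\gamma(N)\ge3$. Then $N$ is semiregular and $\Gamma\to\Gamma/N$ is a covering projection, so $\Gamma/N$ has valency $d$ and girth $\gamma(N)$. The kernel of $G$ on $\Gamma/N$ has the same orbits as $N$, so it too is semiregular and equals $N$. Hence $\Gamma/N$ is $G/N$-vertex-transitive, with vertex-stabiliser isomorphic to $G_v$. Finally, if $N\le N'\trianglelefteq G$, then $\gamma(N'/N)$, computed in $\Gamma/N$, equals $\gamma(N')$.

\begin{lemma}\label{lem:ends}
Let $X\le G$ have exponent at most $e$, and let $(u_0,\ldots,u_k)$ be a $k$-arc with $k\ge1$. If $X_{u_0}\not\le X_{u_1}$ and $X_{u_k}\not\le X_{u_{k-1}}$, then $g\le 2ke$.
\end{lemma}

\begin{proof}
Choose $x\in X_{u_0}\setminus X_{u_1}$ and $y\in X_{u_k}\setminus X_{u_{k-1}}$, and let $z=xy$. Then
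\[
Q=(u_0,\ldots,u_k,u_{k-1}^y,\ldots,u_1^y,u_0^y)
\]
is a $2k$-arc. Its image $Q^z$ begins with $u_0^y,u_1^{xy}$, and $u_1^{xy}\ne u_1^y$. Therefore, if $z$ has order $o$, the arcs $Q,Q^z,\ldots,Q^{z^{o-1}}$ concatenate to a $2ko$-arc from $u_0$ to $u_0$.
\end{proof}

The next lemma is the source of our bound.

\begin{lemma}\label{lem:regular}
Let $X\le G_v$ have exponent at most $e$, and let $N$ be a normal subgroup of $G$ with $\gamma(N)\ge3$. If $g>2e(\gamma(N)+2)$, then $X$ has a regular orbit contained in $v^N$. In particular, $|X|\le|N|$.
\end{lemma}

\begin{proof}
We claim that, for every vertex $u$ and every $N$-orbit $O$, there is $w'\in O$ with $X_{w'}\le X_u$. Since $\Gamma/N$ is connected, it suffices to prove this when $O=w^N$ for a neighbour $w$ of $u$. We may assume that $X_w\not\le X_u$.

Write $\bar u$ and $\bar w$ for the images of $u$ and $w$ in $\Gamma/N$, and choose a cycle of length $\gamma(N)$ through $\bar u$. If it contains the edge $\bar w\bar u$, traverse it starting with $\bar w,\bar u$. If not, go from $\bar w$ to $\bar u$, round the cycle, and back to $\bar w$. In both cases we obtain a $k$-arc from $\bar w$ to $\bar w$, with $k\le\gamma(N)+2$, whose second vertex is $\bar u$. It lifts to a $k$-arc $(u_0,\ldots,u_k)$ of $\Gamma$ with $u_0=w$, $u_1=u$ and $u_k\in O$. Now $X_{u_0}\not\le X_{u_1}$ and $g>2ke$, so Lemma~\ref{lem:ends} gives $X_{u_j}\le X_{u_{j-1}}$ for $1\le j\le k$. Hence $X_{u_k}\le X_u$, and the claim follows.

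Choose $u$ with $|X_u|$ minimal. By the claim, every $N$-orbit contains a vertex whose stabiliser in $X$ is $X_u$. Thus $X_u$ acts trivially on $\Gamma/N$, so $X_u\le N_u=1$. The orbit $v^N$ is $X$-invariant and contains a vertex with stabiliser $X_u=1$, as required.
\end{proof}

We next show that a single chief factor with small composition factors cannot reduce the girth by much.

\begin{lemma}\label{lem:drop}
Let $E\ge d$, and let $N$ be a normal subgroup of $G$ that is a direct power of a simple group $T$. If $T$ is abelian or $|T|\le E$, then $g\le 8E\gamma(N)$.
\end{lemma}

\begin{proof}
Suppose first that $N_v\ne1$. If $T$ is abelian then $|T|\le d$, so in all cases $N$ has exponent at most $E$. There is a neighbour $u$ of $v$ with $N_v\not\le N_u$. As $|N_u|=|N_v|$, we also have $N_u\not\le N_v$, and Lemma~\ref{lem:ends} gives $g\le 2E$.

Now suppose that $N$ is semiregular, and write $\gamma=\gamma(N)$. Let $\cT$ be the universal covering tree of $\Gamma$, with distance function $\dist$. Let $\Pi$ be the group of covering transformations, and let $\tilde N$ be the group of all lifts of elements of $N$. Then $\tilde N/\Pi\cong N$, and $\tilde N$ is semiregular on the vertices of $\cT$. It is normalised by the lifts of $G$, which are transitive on these vertices. So, for every vertex $w$ of $\cT$, the least value of $\dist(w,w^a)$ for $1\ne a\in\tilde N$ is $\gamma$.

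Fix $w$, and choose $a$ attaining this value. The element $a$ either translates a line or inverts an edge; call this line or edge $A$. It consists of the vertices that $a$ moves least, so $w\in A$. Since $d\ge3$, there is a neighbour $w'$ of $w$ outside $A$. Choose $b\in\tilde N$ with $\dist(w',w'^b)=\gamma$. If $b$ commuted with $a$, then it would preserve $A$, and as $w^b\ne w$ we would have $\dist(w',w'^b)=\dist(w,w^b)+2>\gamma$. Hence $z=[a,b]\ne1$, and
\[
\dist(w,w^z)\le 2\gamma+2(\gamma+2)\le 8\gamma .
\]
Being a commutator, $z$ preserves the bipartition of $\cT$ and inverts no edge. It fixes no vertex either, so it has infinite order. The image of $z$ in $N$ has order $o\le E$ (with $o=1$ if $T$ is abelian). Thus $1\ne z^o\in\Pi$, and $g\le\dist(w,w^{z^o})\le 8E\gamma$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $E\ge d$, and let $R$ be a normal subgroup of $G$ with $\gamma(R)\le2$ whose non-abelian composition factors have order at most $E$. Let $X\le G_v$ have exponent at most $e$, and let $k\ge1$ be an integer. If $g>2(32Ee)^k$, then $|X|^k\le n$ and $X$ has a regular orbit on the vertices of $\Gamma$.
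\end{proposition}

\begin{proof}
Let $1=N_0<N_1<\cdots<N_t=R$ be part of a chief series of $G$. The numbers $\gamma(N_i)$ are non-increasing, starting at $g$ and ending at $1$ or $2$. If $\gamma(N_i)\ge3$, then Lemma~\ref{lem:drop}, applied to $N_{i+1}/N_i$ acting on $\Gamma/N_i$, gives $\gamma(N_i)\le 8E\gamma(N_{i+1})$.

For $0\le j\le k$, let $x_j=2(32Ee)^j$, and let $M_j$ be the last of the $N_i$ with $\gamma(N_i)>x_j$. Then $x_j<\gamma(M_j)\le 8Ex_j$. For $j<k$ it follows that
\[
\gamma(M_{j+1})>32Ee\,x_j\ge 4e\,\gamma(M_j)\ge 2e(\gamma(M_j)+2).
\]
In particular $M_{j+1}<M_j$. The group $X$ acts faithfully on $\Gamma/M_{j+1}$, which has girth $\gamma(M_{j+1})$. By Lemma~\ref{lem:regular}, applied to this graph and the normal subgroup $M_j/M_{j+1}$, we have $|X|\le|M_j:M_{j+1}|$. Since $M_0$ is semiregular, $|X|^k\le|M_0|\le n$. The lemma also provides a vertex of $\Gamma/M_1$ with trivial stabiliser in $X$, and any vertex of $\Gamma$ above it has the same property.
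\end{proof}

\section{Soluble normal subgroups}\label{sec:soluble}

In this section, we show that a soluble normal subgroup meets $G_v$ in a group of bounded exponent, and we deduce Theorem~\ref{thm:soluble}. Here the valency $d$ may be any non-negative integer.

\begin{lemma}\label{lem:kernel}
Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d$, let $N$ be an abelian minimal normal subgroup of $G$, and let $K$ be the kernel of the action of $G$ on $\Gamma/N$. Then the exponent of $K_v$ divides $(d!)^2$.
\end{lemma}

\begin{proof}
We may assume that $K_v\ne1$. Note that $K=NK_v$. Let $N$ be an elementary abelian $p$-group and let $C=C_K(N)$. On each of its orbits, $N$ induces a regular abelian group, which is its own centraliser in the symmetric group of the orbit. Hence $C$ induces the same group, and $C$ is an elementary abelian $p$-group. If $C_v\ne1$ then $p\le d$, so the exponent of $C_v$ divides $d!$.

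It remains to show that the exponent of $K/C$ divides $d!$. We first find a non-trivial $K_v$-invariant section of $N$ that is centralised by $K_v^{[1]}$. If $N_v\ne1$, then $N_v/N_v^{[1]}$ is such a section. Suppose that $N_v=1$. Some $x\in K_v$ moves a neighbour $u$ of $v$, and $u^x=u^a$ for some $a\in N\setminus\{1\}$. Every $y\in K_v^{[1]}$ fixes $u$ and $u^a$, so $aya^{-1}y^{-1}\in N_u=1$. Thus $C_N(K_v^{[1]})$ is a suitable section.

Since $|K_v:K_v^{[1]}|$ divides $d!$, the group $K$ induces a group of order dividing $d!$ on some composition factor of the $K$-module $N$. By Clifford's theorem, $N$ is a direct sum of $G$-conjugates of this composition factor. The result follows.
\end{proof}

\begin{proposition}\label{prop:soluble}
Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d$ and let $S$ be a soluble normal subgroup of $G$. Then the exponent of $S_v$ divides $(d!)^{2d}$.
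\end{proposition}

\begin{proof}
We argue by induction on $|G|$ and may assume that $S\ne1$. Let $N\le S$ be a minimal normal subgroup of $G$, and let $K$ be the kernel of $G$ on $\Gamma/N$. The graph $\Gamma/N$ is $G/K$-vertex-transitive, of valency $d'\le d$, and $S_v/(S_v\cap K)$ embeds in a vertex-stabiliser of $SK/K$. By induction, its exponent divides $(d'!)^{2d'}$. If $K_v=1$, we are done. Otherwise $K_v$ moves a neighbour of $v$, so two neighbours of $v$ lie in the same $N$-orbit and $d'<d$. Now apply Lemma~\ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
By Proposition~\ref{prop:soluble}, we may apply Proposition~\ref{prop:small} with $R=G$, $X=G_v$, $E=d$ and $e=(d!)^{2d}$.
\end{proof}

\section{Products of large simple groups}\label{sec:simple}

In this section, we show that a vertex-stabiliser occupies only a small part of a chief factor whose simple factors are large. For simple groups of Lie type of bounded rank, stabilisers were bounded by Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS}, using a product theorem. We need a bound that covers direct powers and unbounded rank, and we proceed differently.

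From now on $d\ge3$ is fixed, and $C$ denotes a positive constant that depends only on $d$ and may change from one occurrence to the next. Let $\cS_d$ be the class of finite groups all of whose non-abelian simple sections are sections of $\Sym_d$. By the theorem of Babai, Cameron and P\'alfy~\cite{BCP}, there is $f=f(d)$ such that every primitive group of degree $m$ in $\cS_d$ has order at most $m^f$. This has two consequences.
\begin{itemize}
\item[(B1)] Every permutation group of degree $m$ in $\cS_d$ has order at most $2^{f(m-1)}$.
\item[(B2)] If $V$ is a finite vector space over $\FF_p$ and $Y\le\mathrm{GL}(V)$ lies in $\cS_d$, then $|Y:O_p(Y)|\le|V|^f$.
\end{itemize}
The first follows by induction on $m$. For the second, apply the theorem to the primitive affine group given by each composition factor of $V$, and recall that $O_p(Y)$ is the kernel of $Y$ on the sum of these factors.

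Our tool is a measuring argument in the spirit of Chermak and Delgado~\cite{CD}. We let the measure depend on a real parameter, and use the monotonicity of optimal solutions familiar from submodular optimisation~\cite{Topkis}.

\begin{definition}\label{def:cost}
Let $N$ be a normal subgroup of a finite group $G$. Let $\cK$ be a set of subgroups of $N$ that is closed under taking subgroups and $G$-conjugates. A \emph{cost} on $\cK$ assigns to each $K\in\cK$ an integer $\kappa(K)$ and a subgroup $\hat K$ with $K\le\hat K\le N$, in such a way that:
\begin{itemize}
\item[(i)] $\kappa(1)=0$, and $\kappa(K^x)=\kappa(K)$ and $\widehat{K^x}=\hat K^x$ for all $x\in G$;
\item[(ii)] if $K\le M$, then $\kappa(K)\le\kappa(M)$, and equality implies $\hat K=\hat M$;
\item[(iii)] $\kappa(\la K,M\ra)+\kappa(K\cap M)\le\kappa(K)+\kappa(M)$ whenever $\la K,M\ra\in\cK$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:measure}
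In the setting of Definition~\ref{def:cost}, let $P\in\cK$. Suppose that $G=\la N_G(P),x_1,\ldots,x_d\ra$ and that $|P:P\cap P^{x_i}|\le D$ for each $i$. Then, for every $\lambda_0\ge0$, there exist $\lambda$ with $\lambda_0\le\lambda\le\lambda_0+2d\log D+1$ and a subgroup $K\le P$ such that $K$ maximises
\[
\varphi_\lambda(K)=\log|K|-\lambda\kappa(K)
\]
among the subgroups of $P$, and $\hat K$ is normal in $G$.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$. For $K,M\le P$, we have $|\la K,M\ra|\,|K\cap M|\ge|K|\,|M|$, so (iii) gives
\begin{equation}\label{eq:super}
\varphi_\lambda(\la K,M\ra)+\varphi_\lambda(K\cap M)\ge\varphi_\lambda(K)+\varphi_\lambda(M).
\end{equation}
For $A\le P$, let $F_A(\lambda)$ be the maximum of $\varphi_\lambda$ on the subgroups of $A$. By~\eqref{eq:super}, there is a unique largest subgroup $K_A=K_A(\lambda)$ of $A$ attaining it. As $\varphi_\lambda(K_A\cap K_P)\le\varphi_\lambda(K_A)$, inequality~\eqref{eq:super} also shows that $\varphi_\lambda(\la K_A,K_P\ra)\ge\varphi_\lambda(K_P)$. Hence $K_A\le K_P$.

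The function $F_A$ is a maximum of finitely many affine functions, and its derivative is $-\kappa(K_A)$ at all but finitely many points. Moreover, $F_P-F_A$ is non-negative and takes the value $\log|P:A|$ at $0$. Therefore
\[
\int_0^\infty\bigl(\kappa(K_P(\lambda))-\kappa(K_A(\lambda))\bigr)\,\mathrm{d}\lambda\le\log|P:A|.
\]
The integrand is a non-negative integer, so it vanishes outside a set of measure at most $\log|P:A|$.

Apply this to the $2d$ subgroups $A_i=P\cap P^{x_i}$ and $A_i'=A_i^{x_i^{-1}}$, each of which has index at most $D$ in $P$. We find $\lambda$ in the stated interval for which $\kappa(K_{A_i})=\kappa(K_P)=\kappa(K_{A'_i})$ for all $i$. By (ii), $\widehat{K_{A_i}}=\widehat{K_P}=\widehat{K_{A'_i}}$. By (i), $K_{A_i}=(K_{A_i'})^{x_i}$, so $x_i$ normalises $\widehat{K_P}$. Since $N_G(P)$ normalises $K_P$, it also normalises $\widehat{K_P}$. Thus $K=K_P$ has the required properties.
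\end{proof}

\begin{proposition}\label{prop:simple}
Let $N=T^m$ be a minimal normal subgroup of a finite group $G$, where $T$ is non-abelian simple, and let $B\le N$ lie in $\cS_d$. Suppose that $G=\la N_G(B),x_1,\ldots,x_d\ra$ and that $|B:B\cap B^{x_i}|\le d$ for each $i$. Then
\[
|B|\le|N|^{C/\log\log|T|}.
\]
\end{proposition}

\begin{proof}
Write $\tau=\log\log|T|$, and let $Y_1,\ldots,Y_m$ be the projections of $B$ to the factors of $N$. The statement is trivial for bounded $|T|$, so we may assume that $\tau$ is large. By the classification, $T$ is alternating or of Lie type. If $T$ is alternating of degree $k$, then $|Y_i|\le 2^{fk}$ by (B1), and the result follows from $|T|=k!/2$.

So let $T=O^{p'}(\bT^\sigma)$, where $\bT$ is a simple algebraic group of adjoint type and rank $r$ in characteristic $p$, and $\sigma$ is a Steinberg endomorphism with parameter $q$. Then $\dim\bT\le Cr^2$, and $\log|T|$ lies between two constant multiples of $r^2\log q$. We distinguish two cases, with a different cost in each.

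\medskip\noindent\textbf{Case 1: $r\ge\tau$.}
Here $T$ is classical. Let $\tilde T$ be the corresponding quasisimple group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$, acting irreducibly on its natural module $V$. Its centre is a $p'$-group, and
\begin{equation}\label{eq:V}
\log|V|\le Cr\log q\le C(\log|T|)/\tau .
\end{equation}
Let $\tilde N=\tilde T^m$ act on $U=(V\oplus V^*)^m$, viewed as a vector space over $\FF_p$. As $r$ is large, every automorphism of $T$ is induced by an $\FF_p$-linear bijection of $V\oplus V^*$ normalising $\tilde T$ (see~\cite[Chapter~2]{KL}). So every automorphism of $N$ is induced by an $\FF_p$-linear bijection of $U$ normalising $\tilde N$.

Let $\cK$ be the set of $p$-subgroups of $N$. Each $K\in\cK$ lifts to a unique $p$-subgroup of $\tilde N$; let $U(K)$ be the fixed space of this lift. Let $\kappa(K)$ be the codimension of $U(K)$, and let $\hat K$ be the image in $N$ of the pointwise stabiliser of $U(K)$ in $\tilde N$. This is a cost, condition (iii) holding because $U(\la K,M\ra)=U(K)\cap U(M)$ and $U(K\cap M)\ge U(K)+U(M)$. Moreover, $\hat K\ne N$ for every $K\in\cK$. Indeed $U(K)\ne0$, while $\tilde N$ is perfect and fixes no non-zero vector.

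Let $P=O_p(B)$. For $x=x_i$, let $A$ be the core of $B\cap B^x$ in $B^x$, so that $|B:A|=|B^x:A|\le d!$. Then $P\cap A\le O_p(A)\le O_p(B^x)=P^x$, and hence $|P:P\cap P^x|\le d!$. Lemma~\ref{lem:measure}, with $\lambda_0=0$, yields $\lambda\le C$ and a maximiser $K\le P$ with $\hat K$ normal in $G$. By the minimality of $N$, we have $\hat K=1$, so $K=1$. Thus $\varphi_\lambda(P)\le0$, that is,
\[
\log|P|\le\lambda\kappa(P)\le Cm\log|V|.
\]
Applying (B2) to the preimage of $Y_i$ in $\tilde T$, we get $|B:P|\le\prod_i|Y_i:O_p(Y_i)|\le|V|^{fm}$. The result now follows from~\eqref{eq:V}.

\medskip\noindent\textbf{Case 2: $r<\tau$.}
We use the following facts (see~\cite[Sections~2.2 and~2.5]{GLS}): $C_{\bT}(T)=1$, and every automorphism of $T$ is the restriction of a bijective endomorphism of the algebraic group $\bT$. Let $\bN=\bT^m$ and let $\cK$ be the set of all subgroups of $N$. For $K\in\cK$, let $\bC(K)$ be the identity component of $C_{\bN}(K)$, and set
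\[
\kappa(K)=\dim\bN-\dim\bC(K),\qquad \hat K=C_N(\bC(K)).
\]
Condition (i) holds because a bijective endomorphism of $\bN$ preserves centralisers, identity components and dimensions. Condition (ii) holds because $\bC(K)$ is connected. Condition (iii) holds because $C_{\bN}(K\cap M)$ contains the product $C_{\bN}(K)C_{\bN}(M)$, which has dimension $\dim\bC(K)+\dim\bC(M)-\dim\bC(\la K,M\ra)$. Note also that $\hat K=N$ implies $\kappa(K)=\dim\bN$.

We claim that there is $J$ with $\log J\le C\tau^6$ such that each $Y_i$ has a subgroup $Z_i$ of index at most $J$ whose centraliser in $\bT$ has positive dimension. For this we need the primes dividing $|Y_i|$ to be at most $d$, so we first reduce to that situation.

Every non-trivial subgroup of $B$ normalised by $G$ is $N$, and $N\notin\cS_d$ because $|T|$ is large. So $B$ has trivial core in $G$. Let $B_0$ be the subgroup generated by the elements of $B$ whose order is a power of a prime greater than $d$. Such an element lies in every subgroup of $B$ of index at most $d$, since it acts trivially on the cosets. Hence $B_0$ is also generated by the corresponding elements of $B\cap B^{x_i}$, and, for the same reason, by those of $B^{x_i}$. Thus $B_0$ is normalised by each $x_i$ and by $N_G(B)$, so $B_0=1$. Therefore the primes dividing $|B|$ are at most $d$.

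Suppose that $p\le d$, and let $Z_i$ be a Sylow $p$-subgroup of $Y_i$. It lies in a maximal connected unipotent subgroup of $\bT$, whose centre has positive dimension. By the order formulae, $|T|_{p'}$ divides a product of $r$ numbers of the form $p^a-1$ with $a\le C\log|T|$. For a prime $\ell\le d$, the $\ell$-part of $p^a-1$ is at most $Ca$. Hence $|Y_i:Z_i|\le(C\log|T|)^{dr}$, which suffices.

Suppose that $p>d$. Then $Y_i$ is a $p'$-group with a faithful representation of degree $k=\dim\bT\le C\tau^2$, and this lifts to characteristic $0$. By Schur's form of Jordan's theorem~\cite[\S36]{CR}, $Y_i$ has an abelian subgroup of index at most $(\sqrt{8k}+1)^{2k^2}$. This subgroup consists of semisimple elements, so it normalises a maximal torus of $\bT$~\cite[II.5.16]{SS}. Let $Z_i$ be its intersection with this torus. The Weyl group has order at most $2^{Cr^2}$, and the claim follows.

Now $K_0=B\cap(Z_1\times\cdots\times Z_m)$ has index at most $J^m$ in $B$, and $\kappa(K_0)\le\dim\bN-m$. Apply Lemma~\ref{lem:measure} with $P=B$ and $\lambda_0=\log J+1$, obtaining $\lambda\le C\tau^6$ and a maximiser $K$. Then
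\[
\varphi_\lambda(K)\ge\varphi_\lambda(K_0)\ge\log|B|-m\log J-\lambda(\dim\bN-m)>\log|B|-\lambda\dim\bN .
\]
Hence $\kappa(K)<\dim\bN$ and $\hat K\ne N$. As $\hat K$ is normal in $G$, we get $K=1$, and so
\[
\log|B|\le\lambda\kappa(B)\le C\tau^8m.
\]
Since $\log|N|=2^\tau m$, this completes the proof.
\end{proof}

\section{A large normal subgroup of bounded exponent}\label{sec:proofs}

In this section, we prove Theorems~\ref{thm:bulk} and~\ref{thm:main}. One more lemma is needed, to handle the action of $G_v$ on small non-abelian composition factors.

\begin{lemma}\label{lem:orbits}
Let $Y$ be a permutation group of degree $m$ in $\cS_d$ and let $s\ge2$. Then $Y$ has a normal subgroup of index at most $2^{fm(1+\log s)/s}$ all of whose orbits have size less than $s$.
\end{lemma}

\begin{proof}
By treating each orbit separately and intersecting the subgroups obtained, we may assume that $Y$ is transitive. We may also assume that $m\ge s$. In a maximal chain of blocks containing a given point, choose consecutive terms $\Delta\subset\Delta'$ with $|\Delta|<s\le|\Delta'|$, and write $b=|\Delta'|$. Let $Y_0$ be the kernel of $Y$ on the translates of $\Delta$. Then $Y/Y_0$ embeds in the wreath product of a primitive group of degree at most $b$ with a group of degree $m/b$, both in $\cS_d$. Hence $|Y:Y_0|\le b^{fm/b}\,2^{fm/b}$. It remains to note that $(1+\log x)/x$ is decreasing for $x\ge2$.
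\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
We first bound $|G_v:R_v|$. Let $\bar G=G/R$ and let $H$ be the image of $G_v$ in $\bar G$; note that $H\in\cS_d$. Choose $d$ elements of $G$ mapping $v$ to its $d$ neighbours, and let $x_1,\ldots,x_d$ be their images. Then $\bar G=\la H,x_1,\ldots,x_d\ra$, because $\Gamma$ is connected, and $|H:H\cap H^{x_i}|\le d$.

By the maximality of $R$, the minimal normal subgroups of $\bar G$ have the form $N_j=T_j^{m_j}$, with $T_j$ non-abelian simple and $|T_j|>E$. Their product $N$ is direct and has trivial centraliser. Let $B=H\cap N$. Then $H/B$ embeds in $\prod_j\Out(T_j)\wr\Sym_{m_j}$. By the classification, $|\Out(T_j)|\le C\log|T_j|$, so (B1) gives
\[
|H:B|\le\prod_j\bigl(2^f|\Out(T_j)|\bigr)^{m_j}\le|N|^{C/\log\log E}.
\]
Let $B_j$ be the projection of $B$ to $N_j$. It is normalised by $H$, and
\[
|B_j:B_j\cap B_j^{x_i}|\le|B:B\cap B^{x_i}|\le d.
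\]
By Proposition~\ref{prop:simple}, $|B|\le\prod_j|B_j|\le|N|^{C/\log\log E}$. Thus
\begin{equation}\label{eq:top}
|G_v:R_v|=|H|\le|G:R|^{C/\log\log E}.
\end{equation}

We now turn to $R_v$. Let $S$ be the soluble radical of $G$, which is also that of $R$. The socle of $R/S$ is a direct product of $m\le\log|R|$ non-abelian simple groups of order at most $E$, and it has trivial centraliser in $R/S$. The group $G_v$ acts by conjugation on the set of non-identity elements of these simple groups. This set has size at most $Em$, and the kernel of $R_v$ on it is $S_v$. Apply Lemma~\ref{lem:orbits} to this action with $s=E^2$, and let $X$ be the intersection of $R_v$ with the preimage in $G_v$ of the resulting subgroup. Then $X$ is normal in $G_v$, contains $S_v$, and satisfies
\begin{equation}\label{eq:bottom}
|R_v:X|\le 2^{fm(1+2\log E)/E}\le|R|^{C/\log\log E}.
\end{equation}
The group $X/S_v$ is a permutation group with orbits of size less than $E^2$, and the primes dividing its order are at most $d$. Its exponent is therefore at most $E^{2d}$. By Proposition~\ref{prop:soluble}, the exponent of $X$ is at most $(d!\,E)^{2d}$. Multiplying~\eqref{eq:top} and~\eqref{eq:bottom} completes the proof.
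\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
E=2^{\sqrt{\log g}},\qquad e=(d!\,E)^{2d},\qquad k=\lceil\log\log g\rceil .
\]
Then $\log\bigl(2(32Ee)^k\bigr)\le C\sqrt{\log g}\,\log\log g$. We may thus choose $g_0$, depending only on $d$, so that $g\ge g_0$ implies
\[
E\ge d,\qquad g>2(32Ee)^k,\qquad \delta:=\frac{2c_1}{\log\log g}\le\frac12 .
\]
Let $R$ and $X$ be as in Theorem~\ref{thm:bulk}. Since $\log\log E=\frac12\log\log g$, we have $|G_v:X|\le|G|^\delta$. If $X\ne1$, then $R_v\ne1$ and so $\gamma(R)\le2$; Proposition~\ref{prop:small} then gives $|X|\le n^{1/k}$. This inequality also holds if $X=1$. As $|G|=n|G_v|$, it follows that
\[
|G_v|\le n^{1/k}\,n^{\delta}\,|G_v|^{\delta}.
\]
Hence $|G_v|\le n^{2/k+2\delta}$, and the theorem holds with $c=2+4c_1$.
\end{proof}

\section{Polynomial growth in every girth}\label{sec:examples}

In this section, we prove Theorem~\ref{thm:examples}. We start from the amalgam of the Praeger--Xu graphs and construct a finite quotient that has no short cycles but is still small.

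\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We may assume that $g\ge3$. For an integer $s>4g$, consider the Coxeter group
\[
W=\bigl\la a_i\ (i\in\ZZ)\ \bigm|\ a_i^2=1,\ [a_i,a_j]=1\text{ whenever }|i-j|<s\bigr\ra ,
\]
its subgroup $H=\la a_1,\ldots,a_s\ra$ of order $2^s$, and the automorphism $t$ of $W$ given by $a_i^t=a_{i+1}$. The group $F=W\rtimes\la t\ra$ is an HNN extension of $H$. It acts faithfully on a tree $\cT$ of valency $4$ whose vertices are the right cosets of $H$, the neighbours of $Hx$ being the cosets $Hyx$ with $y\in\{t,ta_1,t^{-1},t^{-1}a_s\}$. Let $\iota$ be the automorphism of $F$ that inverts $t$ and maps $a_i$ to $a_{s+1-i}$. Then $F\rtimes\la\iota\ra$ acts faithfully on $\cT$, with vertex-stabiliser $H\rtimes\la\iota\ra$ and local group $\D_4$.

Let $I=\{1-g,\ldots,1+g\}\cup\{s-g,\ldots,s+g\}$ and $W_0=\la a_i: i\in I\ra$. The Coxeter diagram of $W_0$ does not depend on $s$. Finitely generated Coxeter groups are residually finite, so there is a homomorphism $\theta$ from $W_0$ onto a finite group $T$, independent of $s$, whose kernel contains no non-identity element of length at most $5g+2$. Define $\rho\colon W\to W_0$ by mapping $a_i$ to $a_{i'}$ if $i\equiv i'\pmod{4s}$ for some $i'\in I$, and to $1$ otherwise. Elements of $I$ differ by less than $2s$, so $\rho$ respects the relations of $W$. It is the identity on $W_0$, it maps $H$ into $H$, and $\rho(x^{t^{4s}})=\rho(x)$ for all $x\in W$.

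Let $\Pi_1$ be the intersection of the conjugates of $\ker(\theta\circ\rho)$ under $\la t\ra$. Then $|W:\Pi_1|\le|T|^{4s}$, and $t^{4s}$ centralises $W/\Pi_1$. Hence $\Pi_2=\Pi_1\la t^{4s}\ra$ is a normal subgroup of $F$ of index at most $4s|T|^{4s}$.

We claim that no non-identity element of $\Pi_2$ moves a vertex of $\cT$ a distance of $g$ or less. By normality, it suffices to consider the vertex $H$. An element of $F$ moving $H$ at most this far has the form $hwt^j$, where $h\in H$, $|j|\le g$, and $w\in W_0$ has length at most $g$. If it lies in $\Pi_2$, then $4s$ divides $j$, so $j=0$ and $hw\in\Pi_1$. Now $\rho(h)w$ has length at most $|I|+g=5g+2$ and lies in $\ker\theta$, so it is trivial. Thus $w\in H$, and $hw\in H\cap\Pi_1$. Suppose that $hw\ne1$, and that $a_i$ occurs in $hw$. Conjugating by $t^{1-i}$ and applying $\rho$ gives a product of at most $|I|$ distinct commuting generators, one of which is $a_1$. This product is not in $\ker\theta$, contrary to the definition of $\Pi_1$. The claim follows.

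Let $\Pi=\Pi_2\cap\Pi_2^\iota$, $\Gamma=\cT/\Pi$ and $G=(F\rtimes\la\iota\ra)/\Pi$. By the claim, $\cT\to\Gamma$ is a covering projection and $\Gamma$ has girth greater than $g$. The pair $(\Gamma,G)$ is locally-$\D_4$, with $|G_v|=2^{s+1}$, and the order $n$ of $\Gamma$ satisfies
\[
n\le|F:\Pi|\le(4s)^2|T|^{8s}\le(2|T|)^{8s}.
\]
Hence $|G_v|\ge n^\alpha$ with $\alpha=1/(8\log(2|T|))$, which does not depend on $s$. Letting $s\to\infty$ gives infinitely many pairs.
\end{proof}

\end{document}
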